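\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\MAD}{\textsf{MAD}}
\newcommand{\AD}{\textsf{AD}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A short construction of a $+$-Ramsey \MAD\ family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

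\begin{abstract}
We give a short proof of Guzm\'an's theorem that a $+$-Ramsey \MAD\ family
exists in \ZFC. The proof does not split into cases according to the values
of cardinal invariants, and it uses neither forcing nor games. It also shows
that every tall ideal contains such a family.
\end{abstract}

\section{Introduction}

An \emph{almost disjoint} (\AD) \emph{family} is a collection of infinite
subsets of $\omega$ with pairwise finite intersections. An infinite \AD\
family that cannot be enlarged is a \MAD\ \emph{family}. Zorn's lemma supplies
\MAD\ families but gives little control over them, and for many natural
properties it is unknown whether \ZFC\ provides an example. This note is about
a property introduced by Hru\v{s}\'ak \cite{Hrusak}, which strengthens the
selectivity that Mathias \cite{Mathias} established for all \MAD\ families.

For an \AD\ family $\A$, let $\I(\A)$ consist of the sets that are almost
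covered by finitely many members of $\A$, and let
$\I(\A)^{+}=\wp(\omega)\setminus\I(\A)$.

\begin{definition}
Let $\A$ be an \AD\ family.
\begin{enumerate}
\item A nonempty tree $T\subseteq\omega^{<\omega}$ is
\emph{$\I(\A)^{+}$-branching} if, for each $t\in T$, the set
$\suc_T(t)=\{n\mid t\cat n\in T\}$ belongs to $\I(\A)^{+}$.
\item $\A$ is \emph{$+$-Ramsey} if each such tree has a branch $f$ with
$\im(f)\in\I(\A)^{+}$.
\end{enumerate}
\end{definition}

The first $+$-Ramsey \MAD\ families were built under additional hypotheses,
such as $\mathfrak{b}=\cc$ or $\mathsf{cov}(\mathcal{M})=\cc$ (see
\cite{Hrusak,HG}). This left the following question.

\begin{problem}[Hru\v{s}\'ak \cite{Hrusak}]
Does \ZFC\ prove that some \MAD\ family is $+$-Ramsey?
\end{problem}

Guzm\'an gave a positive answer in \cite[Chapter 5]{Thesis} and \cite{Guzman};
we know of no other proof. His argument has two cases. For
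$\mathfrak{a}<\mathfrak{s}$, he shows that Miller-indestructible \MAD\
families are $+$-Ramsey, and uses that \MAD\ families of size less than $\dd$
are Miller-indestructible. For $\mathfrak{s}\leq\mathfrak{a}$, he extends
Shelah's construction of a completely separable \MAD\ family
\cite{Shelah,MRS}. That case needs splitting families of size $\mathfrak{s}$
with extra properties, obtained by a further division into
$\mathfrak{b}\leq\mathfrak{s}$ and $\mathfrak{s}<\mathfrak{b}$, together with
the analysis of a game on Miller trees.

The role of $\mathfrak{s}\leq\mathfrak{a}$ there is to let one put a new
member of the family inside any positive set. Our starting point is that the
theorem does not require this. Either a positive set already meets infinitely
many members in an infinite set, and then it stays positive forever, or it
has an infinite part that is almost disjoint from all members, and then there
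is room to add more. So $\mathfrak{a}$ can be left out of the argument. We are
then free to use a splitting family of size $\dd$, which is easy to obtain,
and to fix the candidates for membership before the construction begins. The
proof has three parts:
\begin{enumerate}
\item We attach distinct labels to the members of a dense family
$\B\subseteq[\omega]^{\omega}$ (Section 2).
\item We show that every \AD\ subfamily of $\B$ of size less than $\cc$ is
$+$-Ramsey (Section 3).
\item We extract the \MAD\ family from $\B$ by bookkeeping (Section 4).
\end{enumerate}

Several ingredients come from earlier work. Labelling sets by nodes of a
binary tree over a splitting family is Shelah's method \cite{Shelah}, in the
form given in \cite{MRS}, and the family $\B$ is close in spirit to the base
tree of Balcar, Pelant and Simon \cite{BPS}. From Guzm\'an's proof we take the
initial thinning of the tree, the idea of splitting a tree repeatedly to reach
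an unused label, and the use of $\dd$ to escape the remaining obstacles.
Lemma~\ref{dichotomy} is a direct version of the dichotomy he derives from his
game, and is a relative of Kechris's theorem on $\sigma$-bounded sets
\cite{Kechris}. What we add is the reduction to $\B$, which removes the cases
and the appeal to complete separability, and a single scheme that does the
splitting and the escaping together.

\section{Preliminaries}

We write $X\subseteq^{*}Y$ if $X\setminus Y$ is finite. For $S\subseteq\omega$
let $S^{1}=S$ and $S^{0}=\omega\setminus S$; we say that $S$ \emph{splits} $X$
if $X\cap S^{0}$ and $X\cap S^{1}$ are infinite. A family
$\B\subseteq[\omega]^{\omega}$ is \emph{dense} if every infinite subset of
$\omega$ contains a member of $\B$. We allow \AD\ families to be finite or
empty, so $\I(\emptyset)$ is the ideal of finite sets.

The cardinal $\dd$ is the least size of a family that is cofinal in
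$\omega^{\omega}$ under eventual domination. We quote only two textbook facts
(see \cite[Section 2]{Blass}): $\dd$ has uncountable cofinality, and
$\omega^{\omega}$ is not covered by fewer than $\dd$ many $\sigma$-compact
sets. The next lemma is also standard.

\begin{lemma}\label{splitting}
There are sets $S_\alpha\subseteq\omega$, for $\alpha<\dd$, such that for every
countable $\mathcal{X}\subseteq[\omega]^{\omega}$ some $S_\alpha$ splits all
members of $\mathcal{X}$.
\end{lemma}

\begin{proof}
Take a dominating family $\{g_\alpha\mid\alpha<\dd\}$ with $g_\alpha(m)>m$ for
all $m$. Let $k^\alpha_0=0$, $k^\alpha_{j+1}=g_\alpha(k^\alpha_j)$ and
$S_\alpha=\bigcup_j[k^\alpha_{2j},k^\alpha_{2j+1})$. Given $\mathcal{X}$,
choose $g_\alpha$ eventually dominating each of the countably many functions
$m\mapsto\min(X\setminus m)+1$, for $X\in\mathcal{X}$. Every $X\in\mathcal{X}$
meets almost all intervals $[k^\alpha_j,k^\alpha_{j+1})$, so $S_\alpha$ splits
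it.
\end{proof}

Fix such sets $S_\alpha$. We say that $B\subseteq\omega$ \emph{obeys}
$\sigma\in2^{<\dd}$ if $B\subseteq^{*}S_\beta^{\sigma(\beta)}$ for all
$\beta\in\dom(\sigma)$.

\begin{lemma}\label{labels}
There are a dense family $\B$ and an injection $B\mapsto\sigma_B$ from $\B$ to
$2^{<\dd}$ such that each $B\in\B$ obeys $\sigma_B$.
\end{lemma}

\begin{proof}
We first show that for each $X\in[\omega]^{\omega}$ there are $\cc$ many
$\sigma$ that are obeyed by an infinite subset of $X$. For infinite $Y$, let
$\gamma(Y)$ be the least $\gamma$ such that $S_\gamma$ splits $Y$, and let
$\eta(Y)$ be the unique sequence of length $\gamma(Y)$ that $Y$ obeys. Put
$X_\emptyset=X$ and $X_{u\cat i}=X_u\cap S^{i}_{\gamma(X_u)}$ for
$u\in2^{<\omega}$ and $i<2$. Then $\eta(X_{u\cat i})$ extends
$\eta(X_u)\cat i$. Hence the sequences
$\eta_y=\bigcup_n\eta(X_{y\restriction n})$, for $y\in2^{\omega}$, are
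distinct, and they lie in $2^{<\dd}$ because $\dd$ has uncountable cofinality.
Any infinite $B\subseteq X$ with $B\subseteq^{*}X_{y\restriction n}$ for all
$n$ obeys $\eta_y$.

Now list $[\omega]^{\omega}$ in order type $\cc$. For each set in turn, choose
an infinite subset that obeys a sequence not used before. Let $\B$ be the
family of chosen subsets, each labelled by the first sequence chosen with it.
\end{proof}

The family $\B$ and its labels are fixed from now on.

\section{$+$-Ramsey families of size less than $\cc$}

We need a notion of smallness for sets of nodes. For
$D\subseteq\omega^{<\omega}\setminus\{\emptyset\}$, $s\in\omega^{<\omega}$ and
$Z\subseteq\omega$, write
\[
D_{>s}=\{t\in D\mid s\subsetneq t\},\qquad
D[Z]=\{t\cat n\in D\mid n\in Z\}.
\]
A node $t\in\omega^{<\omega}$ is a \emph{fork} of $D$ if $t\cat n\in D$ for
infinitely many $n$. The node $t$ itself need not be in $D$.

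\begin{definition}
Let $D\subseteq\omega^{<\omega}\setminus\{\emptyset\}$.
\begin{enumerate}
\item $D$ is \emph{thin} if it has no forks.
\item $D$ is \emph{small} if there is a thin $L$ such that $D\setminus L$
contains no infinite chain.
\item $D$ is \emph{rich} if $D\neq\emptyset$ and for every $s\in D$ there is a
fork $t$ of $D$ with $s\subseteq t$.
\end{enumerate}
\end{definition}

Subsets and finite unions of small sets are small. If $D$ is rich and
$s\in D$, then $D_{>s}$ is rich.

\begin{lemma}\label{dichotomy}
A set $D$ is not small if and only if it has a rich subset.
\end{lemma}

\begin{proof}
If $R\subseteq D$ is rich and $L$ is thin, then every element of $R$ has a
proper extension in $R\setminus L$. So $D\setminus L$ contains an infinite
chain.

Conversely, suppose that $D$ is not small, and let
$R=\{s\in D\mid D_{>s}\text{ is not small}\}$. We show that $R$ has a fork.
For $s\in D\setminus R$, choose a thin $L_s\subseteq D_{>s}$ witnessing that
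$D_{>s}$ is small. If $R$ were thin, then so would be
$L=R\cup\bigcup_{s\in D\setminus R}L_s$, since $t\cat n\in L_s$ forces $s$ to
be one of the finitely many initial segments of $t$. Then $D\setminus L$ would
contain an infinite chain. Its least element $s$ would lie in $D\setminus R$
and its other elements in $D_{>s}\setminus L_s$, which is impossible.

Thus $R$ has a fork, and in particular $R\neq\emptyset$. For $s\in R$, the same
argument applied to $D_{>s}$ gives a fork of $R_{>s}$. This is a fork of $R$
extending $s$, so $R$ is rich.
\end{proof}

Rich sets can be labelled too. Let $D$ be rich. By Lemma~\ref{splitting}, some
$S_\alpha$ splits $\{n\mid t\cat n\in D\}$ for every fork $t$ of $D$. Then
$D[S_\alpha^{0}]$ and $D[S_\alpha^{1}]$ have the same forks as $D$, so both
are rich. We may therefore define $\alpha(D)$ as the least $\alpha$ for which
neither $D[S_\alpha^{0}]$ nor $D[S_\alpha^{1}]$ is small. For
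$\beta<\alpha(D)$ exactly one of $D[S_\beta^{0}]$, $D[S_\beta^{1}]$ is small,
since their union is $D$. So there is a unique $\tau(D)\in2^{\alpha(D)}$ such
that
\[
D\big[S_\beta^{1-\tau(D)(\beta)}\big]\text{ is small for all }\beta<\alpha(D).
\]
Since subsets of small sets are small,
\begin{equation}\label{monotone}
\text{if $E\subseteq D[S^{i}_{\alpha(D)}]$ is rich, then $\tau(E)$ extends
$\tau(D)\cat i$.}
\end{equation}

This is all we need for the main step.

\begin{proposition}\label{key}
Every \AD\ family $\A\subseteq\B$ of size less than $\cc$ is $+$-Ramsey.
\end{proposition}

\begin{proof}
Let $T=\{t_k\mid k\in\omega\}$ be an $\I(\A)^{+}$-branching tree, listed
without repetitions. We recursively choose $A_k\in\A\cup\{\emptyset\}$ and an
infinite $Y_k\subseteq\suc_T(t_k)$. The set
$Y=\suc_T(t_k)\setminus(k\cup A_0\cup\dots\cup A_{k-1})$ is infinite. If some
member of $\A$ has infinite intersection with $Y$, call it $A_k$ and put
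$Y_k=Y\cap A_k$. Otherwise put $A_k=\emptyset$ and $Y_k=Y$. Each member of
$\A$ then has infinite intersection with at most one $Y_k$. The set
\[
D=\{t_k\cat n\mid k\in\omega,\ n\in Y_k\}\subseteq T
\]
is rich, because every node of $T$ is a fork of $D$. Moreover:
\begin{enumerate}
\item[(a)] $D[A]$ is small for each $A\in\A$. Indeed, it has at most one fork,
so it is the union of a thin set and an antichain.
\item[(b)] $D[F]$ is finite for each finite $F\subseteq\omega$, because
$Y_k\cap k=\emptyset$.
\end{enumerate}

We now define rich sets $D_u\subseteq D$ for $u\in(\omega\times2)^{<\omega}$,
and nodes $s_u\in D$ for $u\neq\emptyset$. We abbreviate $\alpha(D_u)$ and
$\tau(D_u)$ to $\alpha_u$ and $\tau_u$. Let $D_\emptyset=D$. Given $D_u$ and
$i<2$, use Lemma~\ref{dichotomy} to choose a rich
$R\subseteq D_u[S^{i}_{\alpha_u}]$, and choose a fork $t$ of $R$. Let
$s_{u\cat(k,i)}$, for $k\in\omega$, list without repetitions the immediate
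successors of $t$ that lie in $R$, and put
\[
D_{u\cat(k,i)}=R_{>s_{u\cat(k,i)}}.
\]
The construction and \eqref{monotone} give the following:
\begin{enumerate}
\item[(c)] If $u\subsetneq v$, then $s_v\in D_u$; if also $u\neq\emptyset$,
then $s_u\subsetneq s_v$.
\item[(d)] $\tau_{u\cat(k,i)}$ extends $\tau_u\cat i$.
\item[(e)] For fixed $u$ and $i$, a thin set contains $s_{u\cat(k,i)}$ for
only finitely many $k$.
\end{enumerate}
For $x\in\omega^{\omega}$ and $y\in2^{\omega}$, write
$u_n(x,y)=\langle(x(j),y(j))\mid j<n\rangle$. By (c), the set
$C(x,y)=\{s_{u_n(x,y)}\mid n\geq1\}$ is an infinite chain in $D$. We will
choose $x$ so that this chain escapes certain small sets, and then $y$ so that
it leads to an unused label.

Let $\W$ be the family of all finite unions (including $\emptyset$) of sets of
the following two kinds, where $u$ ranges over $(\omega\times2)^{<\omega}$:
\[
D_u\big[S_\beta^{1-\tau_u(\beta)}\big]\ \text{ for }\beta<\alpha_u,
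\qquad\qquad
D[A]\ \text{ for }A\in\A\text{ with }\sigma_A\subseteq\tau_u.
\]
All members of $\W$ are small, by (a) and the definition of $\tau_u$. Since
distinct members of $\A$ have distinct labels, each $u$ contributes at most
$|\alpha_u|+\omega<\dd$ sets. There are countably many $u$ and $\dd$ has
uncountable cofinality, so $|\W|<\dd$.

\begin{claim}\label{escape}
There is $x\in\omega^{\omega}$ such that $C(x,y)\not\subseteq^{*}W$ for all
$y\in2^{\omega}$ and all $W\in\W$.
\end{claim}

For $W\in\W$, fix a thin $L_W$ such that $W\setminus L_W$ has no infinite
chain. By (e), and because there are only finitely many possibilities for
$y\restriction(n+1)$, there is $h_W:\omega^{<\omega}\to\omega$ such that, for
all $x$, $y$ and $n$,
\[
x(n)\geq h_W(x\restriction n)\quad\text{implies}\quad
s_{u_{n+1}(x,y)}\notin L_W.
\]
The set $K_W=\{x\mid x(n)<h_W(x\restriction n)\text{ for almost all }n\}$ is
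$\sigma$-compact, being the union of the sets of branches of countably many
finitely branching trees. As $|\W|<\dd$, some $x$ lies outside every $K_W$.
For any $y$ and $W$, the chain $C(x,y)\setminus L_W$ is then infinite, and only
finitely many of its elements can lie in $W$. This proves the claim.

Fix such an $x$. By (d), the $\cc$ many sequences $\bigcup_n\tau_{u_n(x,y)}$,
for $y\in2^{\omega}$, are pairwise incompatible, so each label extends at most
one of them. Since $|\A|<\cc$, we can fix $y$ such that
$\tau=\bigcup_n\tau_{u_n(x,y)}$ is not extended by $\sigma_A$ for any
$A\in\A$. Write $u_n=u_n(x,y)$ and $C=C(x,y)$.

\begin{claim}\label{cover}
For every $A\in\A$ there is $W\in\W$ with $C[A]\subseteq^{*}W$.
\end{claim}

If $\sigma_A$ is a proper initial segment of $\tau$, then
$\sigma_A\subseteq\tau_{u_n}$ for some $n$, and $W=D[A]$ works. Otherwise, by
the choice of $y$, there is $\beta$ with $\sigma_A(\beta)=1-\tau(\beta)$.
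Choose $n$ with $\beta<\alpha_{u_n}$. We have
$A\subseteq^{*}S_\beta^{1-\tau(\beta)}$ because $A$ obeys $\sigma_A$, and
$C\subseteq^{*}D_{u_n}$ by (c). By (b),
\[
C[A]\subseteq^{*}D_{u_n}\big[S_\beta^{1-\tau(\beta)}\big]\in\W,
\]
which proves the claim.

Finally, $f=\bigcup C$ is a branch of $T$, and $C=C[\im(f)]$. Suppose that
$\im(f)\subseteq^{*}\bigcup\mathcal{F}$ for a finite
$\mathcal{F}\subseteq\A$. Then $C\subseteq^{*}\bigcup_{A\in\mathcal{F}}C[A]$
by (b), so $C$ is almost contained in a member of $\W$ by Claim~\ref{cover}.
This contradicts Claim~\ref{escape}. Hence $\im(f)\in\I(\A)^{+}$.
\end{proof}

\section{The construction of the \MAD\ family}

Only bookkeeping remains.

\begin{theorem}[Guzm\'an]\label{main}
In \ZFC, a $+$-Ramsey \MAD\ family exists.
\end{theorem}

\begin{proof}
List the nonempty subtrees of $\omega^{<\omega}$ as
$\{T_\delta\mid\delta<\cc\}$, with $T_0=\omega^{<\omega}$. We build an
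increasing sequence of \AD\ families $\A_\delta\subseteq\B$, for $\delta<\cc$.
We start with $\A_0=\emptyset$, take unions at limits, and add at most
countably many sets at each step, so that $|\A_\delta|\leq|\delta|+\omega<\cc$.
We arrange that:
\begin{itemize}
\item[$(*)$] If $T_\delta$ is $\I(\A_\delta)^{+}$-branching, then it has a
branch whose image has infinite intersection with infinitely many members of
$\A_{\delta+1}$.
\end{itemize}
If $T_\delta$ is not $\I(\A_\delta)^{+}$-branching, we add nothing. Otherwise,
Proposition~\ref{key} gives a branch $f$ with $\im(f)\in\I(\A_\delta)^{+}$. Let
$\mathcal{F}$ be the set of members of $\A_\delta$ that have infinite
intersection with $\im(f)$. If $\mathcal{F}$ is infinite, we again add
nothing. If $\mathcal{F}$ is finite, then $\im(f)\setminus\bigcup\mathcal{F}$
is infinite and almost disjoint from every member of $\A_\delta$. Partition it
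into infinitely many infinite pieces, choose a member of $\B$ inside each
piece, and add these sets to $\A_\delta$. In all cases $(*)$ holds.

Let $\A=\bigcup_{\delta<\cc}\A_\delta$. This is an \AD\ family, and it is
infinite by $(*)$ for $\delta=0$. Any $\I(\A)^{+}$-branching tree is some
$T_\delta$, and is $\I(\A_\delta)^{+}$-branching. By $(*)$ it has a branch
whose image has infinite intersection with infinitely many members of $\A$.
That image lies in $\I(\A)^{+}$, so $\A$ is $+$-Ramsey.

If an infinite $X$ were almost disjoint from every member of $\A$, then the
tree $X^{<\omega}$ would be $\I(\A)^{+}$-branching. By the previous paragraph,
a subset of $X$ would have infinite intersection with a member of $\A$, a
contradiction. So $\A$ is maximal.
\end{proof}

Recall that an ideal on $\omega$ is \emph{tall} if every infinite set has an
infinite subset in the ideal. The same proof gives, in \ZFC, a statement that
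is obtained under \textsf{CH} in \cite[Chapter 6]{Thesis}.

\begin{corollary}
For every tall ideal $\mathcal{J}$ there is a $+$-Ramsey \MAD\ family
$\A\subseteq\mathcal{J}$.
\end{corollary}

\begin{proof}
The family $\B\cap\mathcal{J}$ is dense, so the sets added in the proof of
Theorem~\ref{main} can be chosen from it.
\end{proof}

\end{document}
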